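\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KMS}{KMS}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sh}{sh}
\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\TT{\mathcal{T}}\def\OO{\mathcal{O}}\def\ZZ{\mathcal{Z}}
\def\tG{\widetilde{G}}\def\tu{\tilde{u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states of arbitrary self-similar actions]{Equilibrium states of arbitrary self-similar actions on finite higher-rank graphs}
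\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the KMS states of the Nica--Toeplitz and Cuntz--Pimsner algebras of an arbitrary self-similar groupoid action on a finite higher-rank graph, at every inverse temperature and for every dynamics lifted from the gauge action. No finite-state, connectivity or invariance hypothesis is needed. For strongly connected graphs we find the exact condition under which the KMS states of the Cuntz--Pimsner algebra are parametrised by the periodicity group. This condition can fail badly. There is a faithful action of $\Z$ on three letters whose KMS simplex is the simplex of $\times2,\times3$-invariant measures on the circle, and the trace simplex of every countable group of automorphisms of a regular rooted tree is the KMS simplex of a faithful self-similar group.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar groups entered operator algebras through the Cuntz--Pimsner algebras of Nekrashevych \cite{Nek}. These algebras and their Toeplitz extensions carry natural time evolutions. Their equilibrium (KMS) states were computed for contracting groups in \cite{LRRW1}, for finite-state actions of groupoids on graphs in \cite{LRRW2}, and for pseudo free finite-state actions of groups on higher-rank graphs in \cite{LY}. Afsar, Brownlowe, Ramagge and Whittaker \cite{ABRW} brought these lines of work together by attaching algebras $\TT(G,\Lambda)$ and $\OO(G,\Lambda)$ to a self-similar action of a groupoid $G$ on a finite $k$-graph $\Lambda$.

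There are two classification theorems in \cite{ABRW}. Theorem~8.1 there identifies the KMS states of $\TT(G,\Lambda)$ with the traces of $C^*(G)$ when the inverse temperature is supercritical in all $k$ directions. Theorem~14.1 identifies the KMS$_1$-states of $\OO(G,\Lambda)$ for the preferred dynamics with the states of $C^*(\Per(G,\Lambda))$, where $\Per(G,\Lambda)\subseteq\Z^k$ is a periodicity group. It assumes that $\Lambda$ is strongly connected, that the action is finite-state, and that the Perron--Frobenius eigenvector $x_\Lambda$ is $G$-invariant. Our aim is to remove all of these restrictions.

Several earlier results go part of the way. For trivial $G$, Christensen \cite{Chr} found all KMS states for all finite $k$-graphs, extending \cite{aHLRS}. The theory of product systems \cite{LN,ALN,Kak} describes the \emph{gauge-invariant} KMS states in terms of traces on the coefficient algebra. Neshveyev \cite{Nes} describes the KMS states of a groupoid algebra by quasi-invariant measures and measurable fields of traces, and it follows that uniqueness amounts to essential freeness; see \cite[Corollary~2.4]{NS}, and \cite{Yos,MS} for self-similar groups. Neshveyev and Stammeier \cite{NS}, working with right LCM semigroups, single out as the remaining problem the case where the partition function diverges and uniqueness fails.

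Our main result, Theorem~\ref{thm:main}, covers every self-similar action on every finite $k$-graph at every temperature, and includes the states that are not gauge invariant. The KMS simplex is a finite direct convex sum. Its summands are indexed by pairs $(I,C)$, where $I$ is a set of colours and $C$ is a component of the $I$-coloured subgraph satisfying explicit conditions on spectral radii. Each summand consists of the traces on a discrete groupoid $\tG_C$ that solve one linear equation for each colour in $I$. We call them \emph{stationary traces}.

The decomposition over pairs follows the pattern of \cite{Chr}, with an induction formula in the style of \cite{LN}. The new ingredient is the groupoid $\tG$. We obtain it by adjoining to $G$ the partial isometries $t_\lambda^*t_\mu$ that arise when the cylinder sets of two different degrees form the same partition of the path space. Such coincidences are more common than periodicity, and Example~\ref{ex:led} shows that they can produce KMS states that are not gauge invariant even when $\Per(G,\Lambda)=\{0\}$.

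In Theorem~\ref{thm:sharp} we deduce the optimal form of \cite[Theorem~14.1]{ABRW}. The vector $x_\Lambda$ is always $G$-invariant, contrary to what is suggested in \cite[Remark~13.3]{ABRW}. The map from KMS$_1$-states to states of $C^*(\Per(G,\Lambda))$ is always surjective. It is injective if and only if certain closed sets of paths have null boundary, a form of essential freeness that is strictly weaker than the finite-state condition.

In Section~\ref{sec:examples} we compute the simplex in cases where this condition fails. Tree automorphisms whose fixed sets have boundary of positive measure are known \cite{AE,GL}, but we know of no earlier computation of a non-trivial KMS simplex at the critical temperature for a faithful self-similar group. Theorem~\ref{thm:cyclic} gives actions of $\Z$ on three letters for which the simplex is the Poulsen simplex, or the simplex of measures in Furstenberg's $\times2,\times3$ problem. (A different link between that problem and KMS states appears in \cite{LW}.) Theorem~\ref{thm:realise} realises the trace simplex of any countable group of automorphisms of a regular rooted tree. In particular the number of extreme KMS states can be any positive integer. We do not determine exactly which simplices occur, nor whether the groups in Theorem~\ref{thm:realise} can be chosen finitely generated.

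\section{Preliminaries}

\subsection{Self-similar actions and their algebras}
Throughout, $\Lambda$ is a finite $k$-graph, with the conventions of \cite{ABRW}. We allow sources, and we allow $k=0$, when $\Lambda$ is a finite set of vertices. We write $B_i(v,w)=|v\Lambda^{e_i}w|$ and $B^p=\prod_iB_i^{p_i}$. For $D\subseteq\Lambda^0$ we write $B_{i,D}$ for the $D\times D$ submatrix of $B_i$.

Let $G$ be a groupoid, not necessarily countable, with unit space $\Lambda^0$. A \emph{self-similar action} $(G,\Lambda)$ is an action of $G$ by degree-preserving bijections $\dom(g)\Lambda\to\cod(g)\Lambda$, together with restrictions $g|_\lambda\in G$ from $s(\lambda)$ to $s(g\cdot\lambda)$, such that $g|_{\dom(g)}=g$ and
\[
g\cdot(\lambda\mu)=(g\cdot\lambda)(g|_\lambda\cdot\mu),\qquad g|_{\lambda\mu}=(g|_\lambda)|_\mu,\qquad (gh)|_\lambda=g|_{h\cdot\lambda}h|_\lambda .
\]
The actions in \cite{ABRW} are the faithful ones. We do not assume faithfulness, since it is lost on passing to subgraphs. The action is \emph{finite-state} if each $g$ has finitely many restrictions.

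As in \cite[Propositions~6.2 and~6.3]{ABRW}, $\TT(G,\Lambda)$ is the universal $C^*$-algebra generated by a unitary representation $u$ of $G$ and a Toeplitz--Cuntz--Krieger $\Lambda$-family $t$ with
\[
u_v=t_v\quad\text{and}\quad u_gt_\lambda=\delta_{\dom(g),r(\lambda)}\,t_{g\cdot\lambda}u_{g|_\lambda}.
\]
The algebra $\OO(G,\Lambda)$ is its quotient by the relations $Q_i=1$, where $Q_i:=\sum_{e\in\Lambda^{e_i}}t_et_e^*$. A \emph{triple} $(\lambda,g,\mu)$ satisfies $s(\lambda)=\cod(g)$ and $s(\mu)=\dom(g)$. The elements $t_\lambda u_gt_\mu^*$ indexed by triples span a dense subalgebra, and they have degree $d(\lambda)-d(\mu)$ for the gauge action of $\T^k$.

\subsection{KMS states}
For $r\in\R^k$ let $\sigma$ be the dynamics that fixes each $u_g$ and satisfies $\sigma_t(t_\lambda)=e^{itr\cdot d(\lambda)}t_\lambda$. Put $b=\beta r$. A state $\phi$ is a KMS$_\beta$-state exactly when
\begin{equation}\label{eq:kms}
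\phi(t_\lambda a)=e^{-b\cdot d(\lambda)}\phi(at_\lambda)\quad\text{and}\quad\phi(u_ga)=\phi(au_g)\quad\text{for all }a,\lambda,g.
\end{equation}
We write $\KMS_b(\cdot)$ for the set of these states. By \eqref{eq:kms} and the Cauchy--Schwarz inequality, a KMS state of $\TT(G,\Lambda)$ factors through $\OO(G,\Lambda)$ if and only if it vanishes on each $1-Q_i$.

We regard traces on $C^*(G)$ as functions on $G$. For $p\in\N^k$ define
\[
(F_p\tau)(g):=\sum_{\lambda\in\dom(g)\Lambda^p,\ g\cdot\lambda=\lambda}\tau(g|_\lambda).
\]
This is the composition of $\operatorname{Tr}\otimes\tau$ with the representation $g\mapsto\sum_\lambda E_{g\cdot\lambda,\lambda}\otimes g|_\lambda$ of $G$ in $M_{\Lambda^p}(C^*(G))$. So $F_p$ preserves positive traces, and $F_pF_q=F_{p+q}$. In $\OO(G,\Lambda)$ we have $u_g=\sum_{\lambda\in\dom(g)\Lambda^p}t_{g\cdot\lambda}u_{g|_\lambda}t_\lambda^*$. Hence for $\phi\in\KMS_b(\OO(G,\Lambda))$ the trace $\tau(g)=\phi(u_g)$ satisfies
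\begin{equation}\label{eq:eigen}
F_p\tau=e^{b\cdot p}\tau .
\end{equation}
In particular $(\phi(t_v))_v$ is an eigenvector of each $B_i$, with eigenvalue $e^{b_i}$. It is \emph{$G$-invariant}, meaning that it is constant on the $G$-orbits in $\Lambda^0$.

\subsection{Irreducible actions}
We call $(G,\Lambda)$ \emph{irreducible} if for all $v,w\in\Lambda^0$ some path in $v\Lambda$ has its source in the orbit of $w$.

\begin{lemma}\label{lem:pf}
Let $(G,\Lambda)$ be irreducible, and put $\rho_i=\rho(B_i)$.
\begin{enumerate}
\item There is a unique $G$-invariant probability vector $x$ on $\Lambda^0$ that is an eigenvector of every $B_i$. It is strictly positive and $B_ix=\rho_ix$. Every $G$-invariant solution of these equations is a multiple of $x$.
\item There is a strictly positive functional $\ell$ on the $G$-invariant vectors with $\ell\circ B_i=\rho_i\ell$ for all $i$.
\item If $\Lambda$ is strongly connected, then $x$ is the unimodular Perron--Frobenius eigenvector $x_\Lambda$. In particular $x_\Lambda$ is $G$-invariant.
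\end{enumerate}
\end{lemma}

\begin{proof}
The sources of $e$ and $g\cdot e$ lie in the same orbit. So each $B_i$ preserves the space of $G$-invariant vectors, and acts on it as a nonnegative matrix indexed by the orbits. These matrices commute, and irreducibility makes $1+\sum_iB_i$ primitive on this space. Its right and left Perron vectors $x$ and $\ell$ are strictly positive and span their eigenspaces, so they are eigenvectors of each $B_i$. Since $x>0$, the eigenvalue is $\rho(B_i)$. A primitive matrix has no other nonnegative eigenvectors, which gives uniqueness. Part (3) holds because $x_\Lambda$ is the only positive common eigenvector of the $B_i$ of unit $1$-norm \cite[Corollary~4.2]{aHLRS}.
\end{proof}

Suppose in addition that every $\rho_i>0$, and write $\rho^p=\prod_i\rho_i^{p_i}$. Then $\Lambda$ has no sources, and there is a probability measure $M$ on $\Lambda^\infty$ with $M(Z(\lambda))=\rho^{-d(\lambda)}x(s(\lambda))$ for each cylinder set $Z(\lambda)$. The action of $G$ on $\Lambda^\infty$ preserves $M$. For $g\in G$ and for a triple $(\lambda,g,\mu)$ we have closed sets
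\[
\Fix g:=\{y:g\cdot y=y\},\qquad Z(\lambda,g,\mu):=\{\mu y:\mu y=\lambda(g\cdot y)\}.
\]

\begin{definition}
A \emph{stationary trace} on $G$ is a tracial state $\tau$ of $C^*(G)$ with $F_{e_i}\tau=\rho_i\tau$ for all $i$. We write $\St(G)$ for the set of stationary traces.
\end{definition}

For groups acting on words these are the pre-KMS functions of \cite{Yos}. By Lemma~\ref{lem:pf} a stationary trace has $\tau(v)=x(v)$, and hence $|\tau(g)|\le x(\dom g)$. The two traces in the next lemma are familiar from \cite{NS,Yos}.

\begin{lemma}\label{lem:two}
The functions $\tau_1(g)=M(\Fix g)$ and $\tau_0(g)=M(\operatorname{int}\Fix g)$ are stationary traces.
\end{lemma}

\begin{proof}
For each $y$, the indicator function of the stabiliser of $y$ is a state of $C^*(G)$, coming from the representation on cosets. So is the indicator function of the subgroup that fixes a neighbourhood of $y$. Integrating over $y$ shows that $\tau_1$ and $\tau_0$ are states. They are traces because $\Fix(hg)=h\cdot\Fix(gh)$. They are stationary because $\Fix g$ is the disjoint union of the sets $\lambda\Fix(g|_\lambda)$ over the $\lambda\in\Lambda^p$ fixed by $g$, and likewise for interiors.
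\end{proof}

We will use the following standard counting argument twice (compare \cite[Section~11]{ABRW}).

\begin{lemma}\label{lem:porous}
Let $Y\subseteq Z(\mu)$ be closed and let $n\in\N^k$. Suppose that each $\zeta\in\mu\Lambda$ has an extension $\zeta\xi$ with $d(\xi)\le n$ and $Z(\zeta\xi)\cap Y=\emptyset$. Then $M(Y)=0$.
\end{lemma}

\begin{proof}
We may take $d(\xi)=n$. Then $M(Z(\zeta\xi))\ge\delta M(Z(\zeta))$, where $\delta=\rho^{-n}\min x/\max x$. By induction, the cylinders of degree $d(\mu)+ln$ that meet $Y$ have total measure at most $(1-\delta)^l$.
\end{proof}

\section{KMS states of $\TT(G,\Lambda)$ at arbitrary inverse temperatures}\label{sec:wold}

In this section $(G,\Lambda)$ is arbitrary and $b\in\R^k$. We reduce the classification to the Cuntz--Pimsner algebras of irreducible actions.

Let $I\subseteq\{1,\dots,k\}$ have complement $J$. Write $n=n_I+n_J$ for $n\in\N^k=\N^I\oplus\N^J$, and let $\Lambda_I=d^{-1}(\N^I)$. Write $v\le_Iw$ if some path in $v\Lambda_I$ has its source in the orbit of $w$. This is a preorder, and we call its equivalence classes \emph{$I$-components}. For an $I$-component $C$, the set $\Lambda_C:=C\Lambda_IC$ is an $|I|$-graph on which $G_C:=\{g:\dom(g)\in C\}$ acts irreducibly. Let $x_C$ be the vector of Lemma~\ref{lem:pf} for this action, extended by zero. Put
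\begin{gather*}
\OO_C:=\OO(G_C,\Lambda_C),\qquad \overline C:=\{v:v\Lambda C\neq\emptyset\},\\
L_n:=\{\lambda\in\Lambda C:d(\lambda)_I=n\}\quad\text{for }n\in\N^I.
\end{gather*}

\begin{definition}\label{def:crit}
The pair $(I,C)$ is \emph{$b$-critical} if
\begin{enumerate}[label=(C\arabic*)]
\item $\rho(B_{i,C})=e^{b_i}$ for all $i\in I$;
\item for each $I$-component $D\ne C$ with $D\le_IC$ we have $\rho(B_{i,D})\le e^{b_i}$ for all $i\in I$, with at least one strict inequality; and
\item $\rho(B_{j,\overline C})<e^{b_j}$ for all $j\in J$.
\end{enumerate}
\end{definition}

These are equivariant versions of the conditions in \cite{Chr}. Lemma~\ref{lem:corner} below provides a unital positive map $E:\TT(G,\Lambda)\to\OO_C$ that sends $t_\lambda u_gt_\mu^*$ to the element of the same name if $\lambda,\mu\in\Lambda_C$, and to $0$ otherwise.

\begin{thm}\label{thm:wold}
Let $(G,\Lambda)$ be a self-similar action on a finite $k$-graph.
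\begin{enumerate}
\item If $(I,C)$ is $b$-critical and $\omega\in\KMS_{b_I}(\OO_C)$, then
\begin{equation}\label{eq:ind}
(\Ind\omega)(a):=\lim_{n\in\N^I}\sum_{\lambda\in L_n}e^{-b\cdot d(\lambda)}\,\omega(E(t_\lambda^*at_\lambda))
\end{equation}
converges uniformly in $\omega$. It equals $Z_{I,C}$ times an element of $\KMS_b(\TT(G,\Lambda))$, where $Z_{I,C}\in[1,\infty)$ does not depend on $\omega$.
\item Every $\phi\in\KMS_b(\TT(G,\Lambda))$ is uniquely a sum $\sum\Ind\omega_{I,C}$ over the $b$-critical pairs, with $\omega_{I,C}$ a nonnegative multiple of an element of $\KMS_{b_I}(\OO_C)$.
\item The state $\phi$ factors through $\OO(G,\Lambda)$ if and only if $\omega_{I,C}=0$ whenever $I\ne\{1,\dots,k\}$.
\end{enumerate}
\end{thm}

We need two lemmas. Let $\Lambda^*$ be the compact space of paths with degrees in $(\N\cup\{\infty\})^k$. There is a homomorphism $C(\Lambda^*)\to\TT(G,\Lambda)$ that sends the indicator function of the cylinder of $\lambda$ to $t_\lambda t_\lambda^*$ (see \cite[Section~2]{Chr}). So each Borel set $Y\subseteq\Lambda^*$ gives a projection $1_Y\in\TT(G,\Lambda)^{**}$. We have $t_\lambda1_Yt_\lambda^*=1_{\lambda Y}$ and $u_g1_Yu_g^*=1_{g\cdot Y}$, because these identities hold for cylinders.

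Let $Y_{I,C}=\Lambda_C^\infty$ be the set of paths that are infinite in the directions $I$, have degree $0$ in the directions $J$, and stay in $C$. Its projection $q=q_{I,C}$ is the decreasing limit of
\begin{equation}\label{eq:q}
\prod_{j\in J}(1-Q_j)\sum_{\nu\in\Lambda_C^n}t_\nu t_\nu^*\qquad(n\in\N^I).
\end{equation}
It commutes with $t_\nu$ for $\nu\in\Lambda_C$ and with $u_g$ for $g\in G_C$, and $qt_\lambda=0$ for $\lambda\notin\Lambda_C$. The elements $t_\nu q$ and $u_gq$ satisfy the relations of $\OO_C$, so they define a homomorphism $\kappa$ of $\OO_C$ onto $q\TT(G,\Lambda)q$.

\begin{lemma}\label{lem:corner}
The homomorphism $\kappa$ is injective. Hence $E(a):=\kappa^{-1}(qaq)$ is a unital positive map with the values stated above.
\end{lemma}

\begin{proof}
Represent $\OO_C$ faithfully on a Hilbert space $K$. For $n\in\N^I$ let $K_n=\bigoplus_{\lambda\in L_n}\delta_\lambda\otimes t_{s(\lambda)}K$. By the Cuntz--Krieger relations, the maps
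\[
K_n\to K_{n+m},\qquad\delta_\lambda\otimes\zeta\mapsto\sum_{\nu\in s(\lambda)\Lambda_C^m}\delta_{\lambda\nu}\otimes t_\nu^*\zeta,
\]
form a compatible system of isometries. Write $[\lambda,\zeta]$ for the image of $\delta_\lambda\otimes\zeta$ in the direct limit. Then $[\lambda\nu,\zeta]=[\lambda,t_\nu\zeta]$ for $\nu\in\Lambda_C$, and the vectors $[v,\zeta]$ with $v\in C$ span a copy of $K$. Define
\[
T_\alpha[\lambda,\zeta]=[\alpha\lambda,\zeta],\qquad U_g[\lambda,\zeta]=[g\cdot\lambda,u_{g|_\lambda}\zeta],
\]
with value $0$ when $\alpha\lambda$ or $g\cdot\lambda$ is undefined. These formulas respect the connecting maps; for $U_g$ this follows from $t_{h\cdot\nu}^*u_h=u_{h|_\nu}t_\nu^*$. If $d(\lambda)_I\ge d(\alpha)_I$, then $T_\alpha^*[\lambda,\zeta]$ is $[\lambda',\zeta]$ when $\lambda=\alpha\lambda'$ and is $0$ otherwise. So on vectors with $d(\lambda)_I$ large, the $T_\alpha$ and $T_\alpha^*$ act as they do on $\ell^2(\Lambda)$. Such vectors span a dense subspace, so $T$ is a Toeplitz--Cuntz--Krieger family. The remaining relations are immediate, and we get a representation of $\TT(G,\Lambda)$.

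For large $n$ the projection \eqref{eq:q} fixes $[\lambda,\zeta]$ if $\lambda\in\Lambda_C$ and annihilates it otherwise. Thus $q$ acts as the projection onto $K$, and $\kappa(\OO_C)$ acts on $K$ by the faithful representation we started with.
\end{proof}

\begin{lemma}\label{lem:Z}
Suppose that \textup{(C1)} holds. Then
\[
Z_{I,C}:=\sup_{n\in\N^I}\sum_{\lambda\in L_n}e^{-b\cdot d(\lambda)}x_C(s(\lambda))
\]
is finite if and only if \textup{(C2)} and \textup{(C3)} hold.
\end{lemma}

\begin{proof}
By (C1) the vectors $\xi_n=e^{-b\cdot n}B^nx_C$ increase with $n\in\N^I$. Their supremum $\xi$ is $G$-invariant and has support $U=\{v:v\Lambda_IC\ne\emptyset\}$. By monotone convergence, $Z_{I,C}$ is the $1$-norm of $\eta:=\sum_{m\in\N^J}e^{-b\cdot m}B^m\xi$.

We claim that $\xi$ is finite if and only if (C2) holds. This is trivial for $I=\emptyset$. If $\xi$ is finite, then $B_i\xi=e^{b_i}\xi$ for $i\in I$. For $D$ as in (C2) it follows that $B_{i,D}\xi|_D\le e^{b_i}\xi|_D$. Equality fails for some $i$, because some edge of $\Lambda_I$ has range in $D$ and source in $U\setminus D$. Applying the functional $\ell$ of Lemma~\ref{lem:pf} for $D$ gives (C2).

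Conversely, assume (C2) and put $A=|I|^{-1}\sum_{i\in I}e^{-b_i}B_i$. For $D$ as in (C2), the positive vector $x_D$ is an eigenvector of the $D\times D$ block of $A$ with eigenvalue less than $1$. So the block of $A$ on $U\setminus C$ has spectral radius less than $1$. Since $A^lx_C$ is supported on $U$ and equals $x_C$ on $C$, the sequence $A^lx_C$ is bounded. But $A^lx_C$ is an average of the $\xi_n$ for a multinomial distribution that escapes to infinity in each coordinate, so $A^lx_C\to\xi$. This proves the claim.

Now let $\xi$ be finite. The support of $\eta$ is $\overline C$, and each $B_j$ preserves the vectors supported on $\overline C$. If (C3) holds, then $\eta$ is finite by summing geometric series. If $\eta$ is finite, then $e^{-lb_j}B_j^l\eta$ is a tail of a convergent series and tends to $0$. As $\eta>0$ on $\overline C$, this gives (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wold}]
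(1) Let $\phi_n(a)$ be the sum in \eqref{eq:ind}. For $c\in\OO_C$ and $m\in\N^I$, the KMS condition gives
\begin{equation}\label{eq:refine}
\omega(c)=\sum_{\nu\in\Lambda_C^m}e^{-b\cdot m}\omega(t_\nu^*ct_\nu).
\end{equation}
Taking $c=E(t_\lambda^*at_\lambda)$ with $a\ge0$ shows that $\phi_n\le\phi_{n+m}$. By \eqref{eq:eigen} and Lemma~\ref{lem:pf} we have $\omega(t_v)=x_C(v)$. So $\phi_n(1)$ is independent of $\omega$ and increases to $Z_{I,C}$, which is finite by Lemma~\ref{lem:Z}. Hence $\phi_n$ converges in norm, uniformly in $\omega$.

Let $e\in\Lambda^{e_i}$, let $n'=n+(e_i)_I$, and let $\lambda\in L_{n'}$. Then $\lambda Y_{I,C}$ misses the cylinder of $e$ unless $\lambda=e\lambda'$. So $qt_\lambda^*t_e$ equals $qt_{\lambda'}^*$ if $\lambda=e\lambda'$, and is $0$ otherwise. It follows that $\phi_{n'}(t_ea)=e^{-b_i}\phi_n(at_e)$. For $g\in G$ and $\mu\in L_n$ with $r(\mu)=\dom(g)$ we have
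\[
\omega\big(E(t_{g\cdot\mu}^*u_gat_{g\cdot\mu})\big)=\omega\big(u_{g|_\mu}E(t_\mu^*at_{g\cdot\mu})\big)=\omega\big(E(t_\mu^*au_gt_\mu)\big),
\]
and so $\phi_n(u_ga)=\phi_n(au_g)$. Thus $\Ind\omega$ satisfies \eqref{eq:kms}.

(2) For fixed $(I,C)$ and $n$, the sets $\lambda Y_{I,C}$ with $\lambda\in L_n$ are disjoint, and their union increases with $n$. A path $y\in\Lambda^*$ determines its set $I$ of infinite directions. The vertices $y(d(y)_J+n)$, for $n\in\N^I$, increase for $\le_I$, so they eventually lie in one $I$-component. Hence the limits of these unions partition $\Lambda^*$, and
\[
1=\sum_{(I,C)}\lim_{n}\sum_{\lambda\in L_n}t_\lambda q_{I,C}t_\lambda^*\quad\text{in }\TT(G,\Lambda)^{**}.
\]
The normal extension of $\phi$ still satisfies \eqref{eq:kms}, and $\phi(1_Ya)=\phi(a1_Y)$ for Borel sets $Y$. Therefore
\[
\phi(a)=\sum_{(I,C)}\lim_n\sum_{\lambda\in L_n}e^{-b\cdot d(\lambda)}\phi(q_{I,C}t_\lambda^*at_\lambda q_{I,C})=\sum_{(I,C)}(\Ind\omega_{I,C})(a),
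\]
where $\omega_{I,C}:=\phi\circ\kappa$ satisfies the KMS condition on $\OO_C$. If $\omega_{I,C}\neq0$, then (C1) holds by \eqref{eq:eigen} and Lemma~\ref{lem:pf}. Also $\omega_{I,C}(1)Z_{I,C}\le1$, so $(I,C)$ is $b$-critical by Lemma~\ref{lem:Z}.

For uniqueness, fix $(I,C)$ and $\omega$. The map $E$ sends each projection \eqref{eq:q} to $1$, so the normal extension of $\omega\circ E$ is supported on $q_{I,C}$. For $\lambda\in L_n$, the set $\lambda Y_{I,C}$ misses $Y_{I',C'}$ unless $(I',C')=(I,C)$ and $\lambda\in\Lambda_C$. So $\Ind\omega$ vanishes on $q_{I',C'}$ for the other pairs, and \eqref{eq:refine} gives $(\Ind\omega)(q_{I,C}aq_{I,C})=\omega(E(a))$. Thus $\phi$ determines each $\omega_{I,C}$.

(3) The functional $\Ind\omega_{I,C}$ is concentrated on paths that are infinite in the directions $I$, so it vanishes on $1-Q_i$ for $i\in I$. For $j\notin I$ we have $\phi(1-Q_j)\ge\phi(q_{I,C})=\omega_{I,C}(1)$.
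\end{proof}

\section{The enlarged groupoid}\label{sec:enlarged}

In this section $(G,\Lambda)$ is irreducible and every $\rho_i>0$. Let $\ZZ_p$ be the partition $\{Z(\lambda):\lambda\in\Lambda^p\}$ of $\Lambda^\infty$, and define
\[
P(\Lambda):=\{p-q:\ p,q\in\N^k,\ \ZZ_p=\ZZ_q\}.
\]

\begin{lemma}
For $p,q,n\in\N^k$ we have $\ZZ_p=\ZZ_q$ if and only if $\ZZ_{p+n}=\ZZ_{q+n}$. Consequently $P(\Lambda)$ is a subgroup of $\Z^k$, and $\ZZ_p=\ZZ_q$ whenever $p-q\in P(\Lambda)$.
\end{lemma}

\begin{proof}
The forward implication holds because $Z(\alpha\lambda)=\alpha Z(\lambda)$. Suppose that $\ZZ_{p+n}=\ZZ_{q+n}$, and let $\eta\in\Lambda^p$. By Lemma~\ref{lem:pf}(2), every orbit contains the source of a path of degree $n$. So we can form $\alpha(g\cdot\eta)$ for some $\alpha\in\Lambda^n$ and $g\in G$. Its cylinder equals $Z(\alpha\eta')$ for some $\eta'\in\Lambda^q$, and then $Z(\eta)=Z(g^{-1}\cdot\eta')$.
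\end{proof}

Write $\lambda\sim\mu$ if $d(\lambda)-d(\mu)\in P(\Lambda)$ and $Z(\lambda)=Z(\mu)$. In that case the Cuntz--Krieger relations give $t_\lambda t_\lambda^*=t_\mu t_\mu^*$ in $\OO(G,\Lambda)$. Hence
\[
w_{\lambda,\mu}:=t_\lambda^*t_\mu
\]
is a partial isometry from $t_{s(\mu)}$ to $t_{s(\lambda)}$.

\begin{definition}
The \emph{enlarged groupoid} $\tG$ is the set of nonzero finite products in $\OO(G,\Lambda)$ of the elements $u_g$ and $w_{\lambda,\mu}$.
\end{definition}

The algebra $\OO(G,\Lambda)$ acts on $\ell^2(\Lambda^\infty)$ by $t_\lambda\delta_y=\delta_{\lambda y}$ and $u_g\delta_y=\delta_{g\cdot y}$, so each $t_v$ is nonzero. Thus $\tG$ is a groupoid with unit space $\Lambda^0$. Each $W\in\tG$ is homogeneous for the gauge action, and its degree defines a homomorphism $\deg:\tG\to P(\Lambda)$.

\begin{prop}\label{prop:enlarged}
There is a self-similar action of $\tG$ on $\Lambda$ such that $Wt_\nu=t_{W\cdot\nu}W|_\nu$. It is irreducible, has the same vector $x$ and measure $M$ as $(G,\Lambda)$, and is finite-state if $(G,\Lambda)$ is. For each $W\in\tG$ and each $\mu\in\dom(W)\Lambda$ of large enough degree, there is a triple $(\lambda,g,\mu)$ with $Wt_\mu=t_\lambda u_g$.
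\end{prop}

\begin{proof}
Let $\lambda\sim\mu$ and $\nu\in s(\mu)\Lambda$. There is a unique $\nu'$ of degree $d(\nu)$ with $\lambda\nu'\sim\mu\nu$. The map $\nu\mapsto\nu'$ is a bijection, and
\begin{equation}\label{eq:w}
w_{\lambda,\mu}t_\nu=t_\lambda^*t_{\lambda\nu'}t_{\lambda\nu'}^*t_{\mu\nu}=t_{\nu'}w_{\lambda\nu',\mu\nu}.
\end{equation}
So every generator, and hence every $W\in\tG$, satisfies $Wt_\nu=t_{\nu'}W'$ for some $W'\in\tG$ and some $\nu'$ of degree $d(\nu)$. The pair $(\nu',W')$ is unique, and uniqueness gives the axioms for a self-similar action. The vector of Lemma~\ref{lem:pf} for $\tG$ is $G$-invariant, so it equals $x$.

If $\lambda\sim\mu$, then $\lambda$ and $\mu$ have the same initial segment of degree $d(\lambda)\wedge d(\mu)$, and it cancels in $t_\lambda^*t_\mu$. So there are only finitely many $w_{\lambda,\mu}$ of each degree, and by \eqref{eq:w} each has finitely many restrictions. This gives the finite-state assertion. The last assertion holds for the generators, since $w_{\lambda,\mu}t_\nu=t_{\nu''}$ once $\mu\nu=\lambda\nu''$, and it passes to products.
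\end{proof}

The next lemma explains why degrees outside $P(\Lambda)$ play no role. It needs no finite-state hypothesis.

\begin{lemma}\label{lem:null}
If $(\lambda,g,\mu)$ is a triple with $d(\lambda)-d(\mu)\notin P(\Lambda)$, then $M(Z(\lambda,g,\mu))=0$.
\end{lemma}

\begin{proof}
Write $Y=Z(\lambda,g,\mu)$ and $m=d(\lambda)-d(\mu)=m_+-m_-$ with $m_\pm\in\N^k$. One of the partitions $\ZZ_{m_+}$, $\ZZ_{m_-}$ fails to refine the other. Since $Y=Z(\mu,g^{-1},\lambda)$, we may assume that there is $\eta\in\Lambda^{m_-}$ such that $Z(\eta)$ meets two members of $\ZZ_{m_+}$. Call such a path \emph{splitting}. Translates of splitting paths by $G$ are splitting. So by irreducibility every $\zeta\in\mu\Lambda$ has an extension $\zeta'=\zeta\alpha\eta$ with $\eta$ splitting and $d(\alpha)$ bounded independently of $\zeta$.

Write $\zeta'=\mu\nu$. Then $Y\cap Z(\zeta')$ lies in the single cylinder $Z(\lambda(g\cdot\nu))$, which has degree $d(\zeta')+m=d(\zeta\alpha)+m_+$. But $Z(\zeta')$ meets two cylinders of that degree. Hence $Z(\zeta'\xi)$ misses $Y$ for some $\xi$ of degree $m_+$, and Lemma~\ref{lem:porous} applies.
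\end{proof}

\section{KMS states of $\OO(G,\Lambda)$ for an irreducible action}

\begin{thm}\label{thm:irred}
Let $(G,\Lambda)$ be irreducible. Then $\KMS_b(\OO(G,\Lambda))$ is nonempty if and only if $e^{b_i}=\rho(B_i)$ for all $i$. In that case restriction to $\tG$ is an affine homeomorphism of $\KMS_b(\OO(G,\Lambda))$ onto $\St(\tG)$. The state $\phi$ corresponding to $\tau$ is given by
\begin{equation}\label{eq:formula}
\phi(t_\lambda u_gt_\mu^*)=\begin{cases}\rho^{-d(\lambda)}\,\tau(u_gw_{\mu,\lambda})&\text{if }\lambda\sim\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $P(\Lambda)=\{0\}$, then we may replace $\tG$ by $G$.
\end{thm}

The condition on $b$ is necessary by \eqref{eq:eigen} and Lemma~\ref{lem:pf}, and we assume it for the rest of this section. We need two lemmas. The first is a case of results in \cite{LN,ALN}; we include the short proof.

\begin{lemma}\label{lem:gauge}
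For each $\tau\in\St(G)$ there is a gauge-invariant $\psi\in\KMS_b(\OO(G,\Lambda))$ with $\psi(u_g)=\tau(g)$ for all $g$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $b'=b+(\varepsilon,\dots,\varepsilon)$. For each orbit $C$, the pair $(\emptyset,C)$ is $b'$-critical and $\OO_C=C^*(G_C)$. Normalising $\sum_C\Ind(\tau|_{G_C})$ gives $\psi_\varepsilon\in\KMS_{b'}(\TT(G,\Lambda))$. It is gauge invariant, because $E$ annihilates elements of nonzero degree when $I=\emptyset$. The function $g\mapsto\psi_\varepsilon(u_g)$ is proportional to $\sum_pe^{-b'\cdot p}F_p\tau$, so it equals $\tau$. Any cluster point $\psi$ as $\varepsilon\to0$ is gauge invariant and satisfies \eqref{eq:kms}. Finally $\psi(Q_i)=\rho_i^{-1}(F_{e_i}\tau)(1)=1$, so $\psi$ factors through $\OO(G,\Lambda)$.
\end{proof}

To reach the states that are not gauge invariant we pass to $\OO(\tG,\Lambda)$. We write its generators as $t_\lambda$ and $\tu_W$; note that every $\tu_W$ has gauge degree $0$ there. The following unitaries are modelled on those of \cite{aHLRS,ABRW}.

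\begin{lemma}\label{lem:V}
There is a central unitary representation $\widetilde V$ of $P(\Lambda)$ in $\OO(\tG,\Lambda)$ such that
\[
\widetilde V_{p-q}=\sum_{\lambda\in\Lambda^p,\ \mu\in\Lambda^q,\ \lambda\sim\mu}t_\lambda\,\tu_{w_{\lambda,\mu}}\,t_\mu^* .
\]
\end{lemma}

\begin{proof}
Call the summand $c(\lambda,\mu)$. By \eqref{eq:w} and the Cuntz--Krieger relations, $c(\lambda,\mu)=\sum_{\nu\in s(\mu)\Lambda^n}c(\lambda\nu',\mu\nu)$. So the sum depends only on $p-q$. The identities $w_{\lambda,\mu}w_{\mu,\nu}=w_{\lambda,\nu}$ and $w_{\lambda,\mu}^*=w_{\mu,\lambda}$ show that $\widetilde V$ is a unitary representation.

Since $w_{\alpha\lambda,\alpha\mu}=w_{\lambda,\mu}$, we have $t_\alpha c(\lambda,\mu)=c(\alpha\lambda,\alpha\mu)t_\alpha$. Summing shows that $\widetilde V_m$ commutes with $t_\alpha$. For $W\in\tG$ with $\dom(W)=r(\lambda)$ we have $W\cdot\lambda\sim W\cdot\mu$, and in $\OO(G,\Lambda)$
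\[
W|_\lambda\,w_{\lambda,\mu}=t_{W\cdot\lambda}^*Wt_\mu=w_{W\cdot\lambda,W\cdot\mu}\,W|_\mu .
\]
Hence $\tu_Wc(\lambda,\mu)=c(W\cdot\lambda,W\cdot\mu)\tu_W$, and $\widetilde V_m$ commutes with $\tu_W$. Applying this to $\widetilde V_{-m}=\widetilde V_m^*$ handles the adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
Let $\phi\in\KMS_b(\OO(G,\Lambda))$. Each $W\in\tG$ is homogeneous, and $W^*W$ and $WW^*$ are vertex projections on which $\phi$ takes the same value $x(\dom W)$. The KMS condition then forces $\rho^{\deg W}=1$, so $\tau:=\phi|_{\tG}$ is a trace. It is stationary by the computation that gave \eqref{eq:eigen}.

We next prove \eqref{eq:formula}. Put $m=d(\lambda)-d(\mu)$. The KMS condition gives $\phi(t_\lambda u_gt_\mu^*)=\rho^{-d(\lambda)}\phi(u_gt_\mu^*t_\lambda)$, which vanishes if $Z(\lambda)\cap Z(\mu)=\emptyset$. This proves \eqref{eq:formula} when $m\in P(\Lambda)$. Suppose that $m\notin P(\Lambda)$, and expand
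\[
t_\lambda u_gt_\mu^*=\sum_{\nu\in s(\mu)\Lambda^n}t_{\lambda(g\cdot\nu)}u_{g|_\nu}t_{\mu\nu}^* .
\]
The state $\phi$ vanishes on the $\nu$-term unless $Z(\lambda(g\cdot\nu))$ meets $Z(\mu\nu)$. In any case, the Cauchy--Schwarz inequality bounds its value there by $\rho^{-m/2}M(Z(\mu\nu))$. As $n\to\infty$, the union of the surviving cylinders $Z(\mu\nu)$ decreases to $Z(\lambda,g,\mu)$. So $\phi(t_\lambda u_gt_\mu^*)=0$ by Lemma~\ref{lem:null}. Thus restriction is injective.

For surjectivity let $\tau\in\St(\tG)$. Lemma~\ref{lem:gauge}, applied to $\tG$, gives a gauge-invariant KMS state $\psi$ of $\OO(\tG,\Lambda)$ with $\psi(\tu_W)=\tau(W)$. Take a F\o lner sequence $(S_j)$ in $P(\Lambda)$ and put $z_j=|S_j|^{-1/2}\sum_{m\in S_j}\widetilde V_m$. The element $z_j$ is central and $\widetilde V_m$ has degree $m$, so $\psi_j(a):=\psi(az_j^*z_j)$ is a KMS state. If $a$ has degree $m$, then $\psi_j(a)\to\psi(a\widetilde V_{-m})$ when $m\in P(\Lambda)$, and $\psi_j(a)=0$ otherwise. So $\psi_j$ converges to a KMS state $\psi_\infty$ with
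\[
\psi_\infty(\widetilde V_m)=1\quad\text{and}\quad\psi_\infty(\tu_W)=\tau(W).
\]
In the GNS representation $\pi$ of $\psi_\infty$, the central unitary $\pi(\widetilde V_m)$ fixes the cyclic vector, so it equals $1$. For $\lambda\sim\mu$ it follows that
\[
\pi(\tu_{w_{\lambda,\mu}})=\pi\big(t_\lambda^*\widetilde V_{d(\lambda)-d(\mu)}t_\mu\big)=\pi(t_\lambda^*t_\mu).
\]
Let $\iota:\OO(G,\Lambda)\to\OO(\tG,\Lambda)$ be the gauge-equivariant homomorphism with $\iota(t_\lambda)=t_\lambda$ and $\iota(u_g)=\tu_{u_g}$. We have shown that $\pi(\iota(W))=\pi(\tu_W)$ for the generators of $\tG$, and hence for all $W\in\tG$. So $\psi_\infty\circ\iota$ is a KMS state that restricts to $\tau$.

Restriction is therefore a continuous affine bijection of compact sets, which are nonempty by Lemma~\ref{lem:two}. If $P(\Lambda)=\{0\}$, then $\tG=\{u_g:g\in G\}$, and Lemma~\ref{lem:gauge} shows that every stationary trace on $G$ factors through $\tG$.
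\end{proof}

\section{Main results}

For an irreducible action with all $\rho_i>0$, let $N$ be the set of elements of $\tG$ that act trivially on $\Lambda$. It is a bundle of groups $N_v$, closed under restriction and under conjugation by $\tG$. Let $\St(N)^{\tG}$ be the set of tracial states of $C^*(N)$ that are invariant under this conjugation and satisfy $F_{e_i}\tau=\rho_i\tau$ for all $i$. For a critical pair $(I,C)$ we write $\tG_C$ and $N_C$ for the groupoids attached to $(G_C,\Lambda_C)$.

\begin{thm}\label{thm:main}
Let $(G,\Lambda)$ be any self-similar action on a finite $k$-graph, and let $r\in\R^k$ and $\beta\in\R$. The simplex of KMS$_\beta$-states of $(\TT(G,\Lambda),\sigma)$ is affinely homeomorphic, by \eqref{eq:ind} and \eqref{eq:formula}, to the direct convex sum
\[
\bigoplus_{(I,C)\ \beta r\text{-critical}}\St(\tG_C).
\]
No summand is empty, and the summands with $I=\{1,\dots,k\}$ make up the simplex of KMS$_\beta$-states of $(\OO(G,\Lambda),\sigma)$.

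If the action is finite-state, then $\St(\tG_C)\cong\St(N_C)^{\tG_C}$. If in addition $G_C$ acts faithfully on $\Lambda_C$, this is the state space of the $C^*$-algebra of the group $\deg(N_C)\subseteq\Z^I$.
\end{thm}

When $\beta r_i>\ln\rho(B_i)$ for all $i$, the critical pairs are the pairs $(\emptyset,C)$, and we recover \cite[Theorem~8.1]{ABRW}.

Now suppose that $\Lambda$ is strongly connected (with edges of every colour) and that the action is faithful. Write $\sh^p$ for the shift maps of $\Lambda^\infty$. The group $\Per(G,\Lambda)$ consists of the differences $p-q$ for which some $g\in G$ satisfies $\sh^p(y)=\sh^q(g\cdot y)$ for all $y\in\dom(g)\Lambda^\infty$. For such $p$ and $q$, \cite[Lemma~9.2 and Proposition~10.1]{ABRW} give a bijection $\theta:\Lambda^p\to\Lambda^q$ and elements $h(\lambda)\in G$ with $\lambda(h(\lambda)\cdot y)=\theta(\lambda)y$ for all $y$, and show that
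\[
V_{p-q}=\sum_{\lambda\in\Lambda^p}t_\lambda u_{h(\lambda)}t_{\theta(\lambda)}^*
\]
is a central unitary representation of $\Per(G,\Lambda)$ in $\OO(G,\Lambda)$. Let $\pi_V$ be its integrated form. The \emph{preferred dynamics} is the one with $r_i=\ln\rho(B_i)$.

\begin{thm}\label{thm:sharp}
Let $(G,\Lambda)$ be a faithful self-similar action on a strongly connected finite $k$-graph, and let $\sigma$ be the preferred dynamics. Then $x_\Lambda$ is $G$-invariant, and $\phi\mapsto\phi\circ\pi_V$ maps the KMS$_1$-states of $(\OO(G,\Lambda),\sigma)$ onto the states of $C^*(\Per(G,\Lambda))$. This map is injective if and only if
\begin{equation}\label{eq:star}
M\big(\partial Z(\lambda,g,\mu)\big)=0\quad\text{for every triple }(\lambda,g,\mu).
\end{equation}
Every finite-state action satisfies \eqref{eq:star}. There is a unique KMS$_1$-state if and only if $\Per(G,\Lambda)=\{0\}$ and \eqref{eq:star} holds.
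\end{thm}

We deduce both theorems from two lemmas about irreducible actions with all $\rho_i>0$.

\begin{lemma}\label{lem:kernel}
Restriction maps $\St(\tG)$ onto $\St(N)^{\tG}$. It is injective if and only if \eqref{eq:star} holds, and \eqref{eq:star} holds if the action is finite-state.
\end{lemma}

\begin{proof}
Let $\tau\in\St(N)^{\tG}$. Its extension by zero is a tracial state of $C^*(\tG)$. So the tracial states that extend $\tau$ form a nonempty compact convex set. This set is preserved by the commuting maps $\rho_i^{-1}F_{e_i}$, and the Markov--Kakutani theorem gives a stationary extension.

If $\lambda\sim\mu$, then $Z(\lambda,g,\mu)=\mu\Fix(w_{\mu,\lambda}u_g)$. Otherwise $Z(\lambda,g,\mu)$ is null, by Lemma~\ref{lem:null} or because it is empty. Conversely, by Proposition~\ref{prop:enlarged} each $\Fix W$ is a finite union of sets $Z(\lambda,g,\mu)$. So \eqref{eq:star} says that $M(\partial\Fix W)=0$ for all $W\in\tG$.

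The traces $\tau_0,\tau_1\in\St(\tG)$ of Lemma~\ref{lem:two} agree on $N$, and $(\tau_1-\tau_0)(W)=M(\partial\Fix W)$. So injectivity implies \eqref{eq:star}. For the converse, let $\tau\in\St(\tG)$ and write
\[
\tau(W)=\rho^{-p}\sum_{\lambda\in\dom(W)\Lambda^p,\ W\cdot\lambda=\lambda}\tau(W|_\lambda).
\]
The terms with $W|_\lambda\notin N$ contribute at most the measure of the union of their cylinders $Z(\lambda)$. This union decreases to $\partial\Fix W$ as $p\to\infty$. So under \eqref{eq:star}, $\tau$ is determined by its restriction to $N$.

Finally, suppose that the action is finite-state. Then $W$ has finitely many restrictions, so there is $n$ such that each restriction outside $N$ moves some path of degree $n$. If $Z(\zeta)$ meets $\partial\Fix W$, then $W\cdot\zeta=\zeta$ and $W|_\zeta\notin N$. Hence $Z(\zeta\xi)$ misses $\Fix W$ for some $\xi$ of degree $n$, and Lemma~\ref{lem:porous} applies to $\partial\Fix W$.
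\end{proof}

\begin{lemma}\label{lem:faithful}
Suppose that $G$ acts faithfully. Then $\deg$ maps each $N_v$ isomorphically onto the same group $\deg(N)$. Write $W_{m,v}$ for the element of $N_v$ of degree $m$. Then the elements of $\St(N)^{\tG}$ are exactly the functions $\tau(W_{m,v})=c(m)x(v)$ with $c$ a state of $C^*(\deg(N))$.
\end{lemma}

\begin{proof}
Let $W\in N_v$ have degree $0$. For $\mu$ of large degree we have $Wt_\mu=t_\lambda u_g$ with $d(\lambda)=d(\mu)$. Since $W$ acts trivially, $\lambda=\mu$ and $g$ acts trivially. So $g$ is a unit, and $W=t_v$. Thus $\deg$ is injective on $N_v$. Restriction and conjugation preserve degrees, so by irreducibility $\deg(N_v)$ does not depend on $v$.

For $\tau\in\St(N)^{\tG}$, the vector $(\tau(W_{m,v}))_v$ is $G$-invariant, and $B_i$ multiplies it by $\rho_i$. By Lemma~\ref{lem:pf} it equals $c(m)x$, and $c$ is a state because $\tau$ is. The converse is immediate, since $x$ is $\tG$-invariant.
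\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:wold} and~\ref{thm:irred} give a continuous affine bijection from the direct convex sum, which is compact, onto the KMS simplex. They also give the statements about nonemptiness and about $\OO(G,\Lambda)$. The rest follows from Lemmas~\ref{lem:kernel} and~\ref{lem:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The invariance of $x_\Lambda$ is Lemma~\ref{lem:pf}(3). Let $m=p-q\in\Per(G,\Lambda)$ and $v\in\Lambda^0$. Choose $\lambda\in\Lambda^p$ so that $\mu=\theta(\lambda)$ has source $v$. Then $\lambda\sim\mu$, and centrality gives
\[
V_mt_v=t_\mu^*V_mt_\mu=w_{\mu,\lambda}u_{h(\lambda)}\in N_v .
\]
Conversely, let $W\in N$ and write $Wt_\mu=t_\lambda u_g$. Then $\lambda(g\cdot y)=\mu y$ for all $y$, so $\sh^{d(\lambda)}(y)=\sh^{d(\mu)}(g\cdot y)$ and $\deg W\in\Per(G,\Lambda)$. Hence $\deg(N)=\Per(G,\Lambda)$ and $W_{m,v}=V_mt_v$. Under the identifications of Theorem~\ref{thm:irred} and Lemma~\ref{lem:faithful}, the map $\phi\mapsto\phi\circ\pi_V$ is therefore restriction from $\tG$ to $N$. Now apply Lemma~\ref{lem:kernel}.
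\end{proof}

\section{Computing KMS states in examples}\label{sec:examples}

We start with two examples on $2$-graphs. The first shows the phases that lie between the two theorems of \cite{ABRW}.

\begin{example}
In \cite[Example~4.11]{ABRW} there is one vertex, with three edges of colour $1$ and two of colour $2$, and $G=\{1,a\}$. The element $a$ fixes exactly one edge of colour $1$, with trivial restriction, and fixes both edges of colour $2$, with restriction $a$. There is a critical pair only when $e^{b_1}\ge3$ and $e^{b_2}\ge2$, and then $I$ is the set of colours where equality holds. Counting cylinders shows that $P(\Lambda_C)=\{0\}$. Colour $1$ imposes $\tau(a)=1/3$, and colour $2$ imposes nothing. So for $e^{b_2}\ge2$, the algebra $\TT(G,\Lambda)$ has one KMS state if $e^{b_1}=3$, and two extreme KMS states if $e^{b_1}>3$.
\end{example}

The second shows that $P(\Lambda)$ cannot be replaced by $\Per(G,\Lambda)$.

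\begin{example}\label{ex:led}
Let $\Lambda$ have one vertex, edges $e_0,e_1$ of colour $1$ and $f_0,f_1$ of colour $2$, and relations $e_if_j=f_ie_{i+j}$ with indices modulo $2$. Reading off the first row of $e$-edges identifies $\Lambda^\infty$ with Ledrappier's system $\mathbb F_2^\N$, where the two shifts are the usual shift $S$ and $1+S$. We have $Z(e_i)=Z(f_i)$, so $P(\Lambda)=\Z(1,-1)$ and the cylinders of degree $p$ are the usual cylinders of length $p_1+p_2$. Hence every automorphism of the binary tree acts on $\Lambda$.

Let $G$ be the group of those automorphisms that, on a dense open set, are locally translations by finitely supported sequences. It is closed under restriction, since both shifts are additive and preserve finite support. For $p\ne q$, the map $\sh^p-\sh^q$ is a nonzero polynomial in $S$, so it is not constant on any open set. Thus $\Per(G,\Lambda)=\{0\}$.

Let $W=t_{f_0}^*t_{e_0}\in\tG$. Choose binary words $\alpha_j$ whose cylinders are disjoint, have dense union, and have total measure less than $1$. Define $g\in G$ by $g\cdot(\alpha_jy)=(W\cdot\alpha_j)y$ on these cylinders, and by $g=W$ elsewhere. Then $\tau_1(u_g^*W)>0$, although $u_g^*W$ has degree $(1,-1)$. So the KMS state given by $\tau_1$ is not gauge invariant.
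\end{example}

In the remaining examples $G$ is a group acting faithfully on the words in a finite alphabet $X$ with $|X|\ge2$. That is, $\Lambda$ is the $1$-graph with one vertex and edge set $X$, and we write $\OO(G,X)$. Here $P(\Lambda)=\{0\}$ and $M$ is the uniform Bernoulli measure. By Theorem~\ref{thm:irred}, the KMS$_1$-states for the preferred dynamics are given by $\St(G)$.

For an integer $m\ge1$, define an automorphism $a$ of $\{0,1,2\}^*$ recursively by
\[
a\cdot(0w)=1w,\qquad a\cdot(1w)=0(a\cdot w),\qquad a\cdot(2w)=2(a^m\cdot w).
\]
On $\{0,1\}^*$ this is the adding machine, so $G_m:=\langle a\rangle$ is a faithful self-similar copy of $\Z$. It is pseudo free, and it is not finite-state when $m\ge2$.

\begin{thm}\label{thm:cyclic}
If $8\nmid m$, then $\OO(G_m,\{0,1,2\})$ has a unique KMS$_1$-state. If $8\mid m$, then its KMS$_1$-simplex is affinely homeomorphic to the simplex of probability measures $\nu$ on $\T$ that are invariant under $z\mapsto z^2$ and $z\mapsto z^m$. The state corresponding to $\nu$ satisfies
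\[
\phi_\nu(u_{a^n})=M(\Fix a^n)\int_\T z^n\,d\nu(z).
\]
\end{thm}

\begin{proof}
For odd $n$, the element $a^n$ swaps $0$ and $1$. For even $n$ it fixes them, with restriction $a^{n/2}$. It always fixes $2$, with restriction $a^{mn}$. So the stationary traces are the normalised positive definite functions on $\Z$ with
\begin{equation}\label{eq:walk}
\tau(n)=\tfrac23\,\tau(n/2)+\tfrac13\,\tau(mn)\qquad(n\in\Z),
\end{equation}
where we set $\tau=0$ off $\Z$. Let $\Pi_l$ be a product of $l$ independent factors, each equal to $1/2$ with probability $2/3$ and to $m$ with probability $1/3$. Iterating \eqref{eq:walk} gives
\begin{equation}\label{eq:iterate}
\tau(n)=\EE\big[\tau(n\Pi_l)\,;\ n\Pi_1,\dots,n\Pi_l\in\Z\big].
\end{equation}
The $2$-adic valuation $v_2(\Pi_l)$ is a nondegenerate random walk with mean step $(v_2(m)-2)/3$. If $8\nmid m$, it is almost surely unbounded below, and so $\tau(n)=0$ for all $n\neq0$.

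Suppose that $8\mid m$, so that the walk drifts to $+\infty$. Let $h(n):=M(\Fix a^n)$, which is the probability that $n\Pi_l\in\Z$ for all $l$. Then $h(n)\to1$ as $v_2(n)\to\infty$. Also $h>0$ on $\Z$, because the first several factors may all equal $m$. Let $R=\Z[1/m]$, and set $h=0$ on $R\setminus\Z$. For $n\in R$, almost surely $n\Pi_l$ is eventually an integer and $v_2(n\Pi_l)\to\infty$. Hence
\begin{equation}\label{eq:escape}
\EE[1-h(n\Pi_l)]\to0\quad\text{as }l\to\infty.
\end{equation}

The invariant measures correspond to the normalised positive definite functions $f$ on $\Z$ with $f(2n)=f(n)=f(mn)$. Since $h$ is stationary by Lemma~\ref{lem:two}, so is $hf$. The map $f\mapsto hf$ is affine, continuous and injective, and it remains to show that it is onto.

Let $\tau$ be stationary. Its extension by zero is positive definite on $R$, and hence so is $f_l(n):=\EE[\tau(n\Pi_l)]$. By \eqref{eq:iterate} we have $|f_l-\tau|\le1-h$ on $\Z$, and this is trivially true on $R\setminus\Z$. Therefore
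\[
|f_{l+l'}(n)-f_l(n)|=\big|\EE[(f_{l'}-\tau)(n\Pi_l)]\big|\le\EE[1-h(n\Pi_l)].
\]
By \eqref{eq:escape}, $f_l$ converges pointwise to a positive definite function $f$ on $R$. It satisfies $|f-\tau|\le1-h$ and $f(n)=\frac23f(n/2)+\frac13f(mn)$ for all $n\in R$. The Choquet--Deny theorem \cite{CD} says that a bounded harmonic function for a random walk on an abelian group is invariant under each step of the walk. Applied to the group $\langle2,m\rangle\subseteq R^\times$, it gives $f(2n)=f(n)=f(mn)$. Finally, $\tau-hf$ solves \eqref{eq:walk} on $\Z$ and is bounded by $2(1-h)$. So it vanishes by \eqref{eq:iterate} and \eqref{eq:escape}.
\end{proof}

\begin{remark}
For $m=4$ we get an action that satisfies \eqref{eq:star} but is not finite-state. For $m=8$ we get all the $\times2$-invariant measures. The ergodic ones are dense \cite{Sig}, so this is the Poulsen simplex, which contains every metrisable Choquet simplex as a closed face \cite{LOS}. Thus \cite[Theorems~14.1 and~14.2]{ABRW} become false if the finite-state hypothesis is simply omitted. For $m=24$ we get exactly the $\times2,\times3$-invariant measures. Listing the extreme KMS states of this one algebra is therefore the same as solving Furstenberg's problem.
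\end{remark}

These examples might suggest that the simplex is always either a point or infinite-dimensional. Our last result shows otherwise.

\begin{thm}\label{thm:realise}
Let $A$ be a finite set with $|A|\ge2$, and let $H$ be any countable group of automorphisms of the rooted tree $A^*$. Then there is a countable group $G$ acting faithfully and self-similarly on an alphabet $X$ with $|A|+1$ letters such that the KMS$_1$-simplex of $\OO(G,X)$ is affinely homeomorphic to the simplex of tracial states of $C^*(H)$.
\end{thm}

\begin{proof}
Let $X=A\sqcup\{z\}$. For $k\in\Aut(A^*)$, let $\hat k\in\Aut(X^*)$ apply $k$ to the part of a word before the first $z$ and leave the rest unchanged.

We use a machine that reads a word in $X$, remembers the length $R$ of the longest run of letters from $A$ so far, and stops when it has read $R$ consecutive $z$'s. Formally, its states are the pairs of integers $(R,i)$ with $R\ge1$ and $-R<i\le R$. A letter of $A$ sends $(R,i)$ to $(\max(R,i'),i')$, where $i'=\max(i,0)+1$. The letter $z$ sends $(R,i)$ to $(R,i')$, where $i'=\min(i,0)-1$, unless $i'=-R$, in which case the machine stops.

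For a state $s$ and $h\in H$, define $g_{s,h}\in\Aut(X^*)$ as follows. It runs the machine from $s$, fixes all the letters that are read, and applies $\hat h$ to the rest of the word if the machine stops. The machine can be stopped from any state, so $h\mapsto g_{s,h}$ is an injective homomorphism. Let $G$ be generated by the $g_{s,h}$ and by the $\hat k$ with $k$ a restriction of an element of $H$. Restrictions and inverses of generators are generators, so $G$ is a countable self-similar group. It preserves the \emph{pattern} of a word, by which we mean the set of positions of $z$.

Let $\Omega\subseteq X^\infty$ be the conull set of sequences with infinitely many $z$'s and arbitrarily long runs from $A$. For $y\in\Omega$, let $T_R=T_R(y)$ be the first time at which $y$ completes a run of $R$ letters from $A$. Put $s_R=(R,R)$. If the machine never stops on $y$, then, whatever its initial state, it is in state $s_R$ at time $T_R$ for all large $R$. If it does stop, then the restrictions of $g_{s,h}$ along $y$ are eventually trivial, and so are those of each $\hat k$. By induction on word length, for each $g\in G$ there is a unique $\pi(g,y)\in H$ with
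\begin{equation}\label{eq:germ}
g|_{y(0,T_R)}=g_{s_R,\pi(g,y)}\quad\text{for all large }R.
\end{equation}
The same induction shows that $\pi(\cdot,y):G\to H$ is a homomorphism that depends only on the pattern of $y$. Also $\pi(g,y)=\pi(g|_{y_1},y_2y_3\cdots)$.

For a tracial state $\chi$ of $C^*(H)$, define
\[
\tau_\chi(g):=\int_{\Fix g}\chi(\pi(g,y))\,dM(y).
\]
The properties of $\pi$ and the proof of Lemma~\ref{lem:two} show that $\tau_\chi\in\St(G)$. The map $\chi\mapsto\tau_\chi$ is affine and continuous.

To see that it is injective, let $\varepsilon_R$ be the probability that the machine stops when started at $s_R$. Put $p=|A|/|X|$. If the machine stops with record $R'\geq R$, then a run of $R'$ copies of $z$ begins before time $T_{R'+1}$. The probability of this is at most
\[
\sum_{t\ge0}M(T_{R'+1}>t)\,|X|^{-R'}=\EE[T_{R'+1}]\,|X|^{-R'}\le(R'+1)\,p^{-1}|A|^{-R'},
\]
where $\EE[T_n]\le np^{-n}$ follows by cutting $y$ into blocks of length $n$. These bounds are summable in $R'$, so $\varepsilon_R\to0$. If the machine started at $s_R$ does not stop on $y$, then $g_{s_R,h}$ fixes $y$ and $\pi(g_{s_R,h},y)=h$. Hence $|\tau_\chi(g_{s_R,h})-\chi(h)|\le2\varepsilon_R$, and $\tau_\chi$ determines $\chi$.

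To see that it is surjective, let $\tau\in\St(G)$. Each function $h\mapsto\tau(g_{s_R,h})$ is a tracial state of $C^*(H)$. Choose a sequence $R\to\infty$ along which these converge to some $\chi$. Fix $g\in G$, and let $Y_n(y)$ be $\tau(g|_{y(0,n)})$ if $g$ fixes $y(0,n)$, and $0$ otherwise. Stationarity says that $(Y_n)$ is a bounded martingale, so $\tau(g)=\EE[Y_{T_R}]$ by optional stopping. Along our sequence, \eqref{eq:germ} shows that $Y_{T_R}(y)$ converges almost surely to $1_{\Fix g}(y)\chi(\pi(g,y))$. Therefore $\tau=\tau_\chi$.
\end{proof}

For example, letting $H=\Z/n\Z$ act on the first letter gives a faithful self-similar group with exactly $n$ extreme KMS$_1$-states. Embedding $H=\Z^d$ in the $2$-adic integers gives the simplex of probability measures on $\T^d$ for every $d$, on three letters and with trivial periodicity group.

\end{document}
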